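\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}

\title[Simple zeros and Laguerre's inequality]{Simple zeros of Dirichlet $L$-functions and Laguerre's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the generalized Riemann hypothesis, we show that more than $93.68\%$ of the low-lying zeros of primitive Dirichlet $L$-functions are simple, on average over the conductor. The previous bound was $93.50\%$. The proof combines a mean value theorem over the zeros with an inequality of Laguerre type which holds at every multiple zero.
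\end{abstract}

\maketitle

\section{Introduction}

The non-trivial zeros of Dirichlet $L$-functions are all expected to be simple. Even under the generalized Riemann hypothesis (GRH) this is not known for almost all zeros, and a good deal of work has gone into bounding from below the proportion of the simple ones.

In this paper we study this proportion for the primitive characters of conductor about $Q$. Let $W\geq0$ be a smooth function of compact support in $(1,2)$, and let
$$h(t)=\int_0^\infty\eta(x)x^{it-1}\,dx,\qquad \eta\in\mathcal C_c^\infty(\R_{>0}),$$
be non-negative on $\R$. We assume that neither function vanishes identically. Under GRH we define
\begin{equation*}
\sumf_\chi:=\sum_q\frac{W(q/Q)}{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \text{primitive}}},\qquad
\langle G\rangle:=\sumf_\chi\sum_\rho h(\gamma)G(\rho,\chi)\bigg/\sumf_\chi\sum_\rho h(\gamma),
\end{equation*}
where $\rho=\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\chi)$, repeated according to multiplicity. The proportion of simple zeros is then $\langle\mathbf 1_{\mathrm{simple}}\rangle$.

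For the Riemann zeta-function there are two classical approaches under the Riemann hypothesis. Montgomery~\cite{Mo} obtained the proportion $\frac23$ from the pair correlation of the zeros, a bound which is now known unconditionally~\cite{AF}. Conrey, Ghosh and Gonek~\cite{CGG} obtained $\frac{19}{27}$ by mollifying $\zeta'(\rho)$, under an extra hypothesis later removed by Bui and Heath-Brown~\cite{BH}. Xu~\cite{Xu} has recently gone beyond $\frac{19}{27}$ by combining the mollified derivative with a local test for multiplicity.

For the family above, the bounds under GRH have come from pair correlation. Following \"Ozl\"uk~\cite{Oz}, and using the asymptotic large sieve of Conrey, Iwaniec and Soundararajan~\cite{CIS}, Chandee, Lee, Liu and Radziwi\l\l~\cite{CLLR} obtained the proportion $\frac{11}{12}$. Sono~\cite{So} raised this to $0.9322$, and Chirre, Gon\c calves and de Laat~\cite{CGL} to $0.9350$ by semidefinite programming. We prove the following.

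\begin{thm}\label{main}
Assume GRH. Then, for all sufficiently large $Q$, we have
$$\langle\mathbf 1_{\mathrm{simple}}\rangle>0.9368 .$$
\end{thm}

The gain is modest, and the conjecture that the proportion tends to $1$ remains open. The constant comes from a short explicit computation and has not been fully optimized.

As in~\cite{CGG} and~\cite{Xu}, we count the multiple zeros by constructing a sum of squares which is essentially at least $1$ at each of them and has a small average. Two properties of a multiple zero are commonly used: $L'$ vanishes there, and the zero is counted at least twice by the one-level density centred at it. We add a third. At a double zero, $L'''/L''$ measures the lack of symmetry of the other zeros. We show that this quantity is controlled by the sum over primes whose real part gives their one-level density, at the price of a term which is a quadratic form in $L'',L'''$ and $L^{(4)}$. This quadratic form is the one appearing in Laguerre's inequality for functions with only real zeros. See Lemma~\ref{lag} for the precise statement.

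\medskip

All the averages that we need are special cases of one formula. Let $\LL:=\log Q$. We say that a smooth function $F:[0,\infty)^2\to\R$ is \emph{admissible} if for some $\eps>0$ it vanishes for $a+b\geq2-\eps$. For such an $F$ we put
$$R_F(s,\chi):=\sum_{k,m\geq1}\frac{\mu(k)\chi(km)}{(km)^s}F\Big(\frac{\log k}{\LL},\frac{\log m}{\LL}\Big).$$
Writing $F^*:=\partial F/\partial a-\partial F/\partial b$, we also let
\begin{equation}\label{pair}
\begin{split}
F_1(a,b)&:=F^*(a,b)-\int_0^1F^*(a,b')\,db',\qquad F_2(b):=F(0,0)+\int_0^\infty F^*(a,b)\,da,\\
\NN(F)&:=\int_0^\infty\!\!\int_0^1F_1(a,b)^2\,db\,da+\int_0^1F_2(b)^2\,db .
\end{split}
\end{equation}

\begin{thm}\label{mean}
Assume GRH and let $F$ be admissible. Then $\langle|R_F|^2\rangle\to\NN(F)$ as $Q\to\infty$.
\end{thm}

Theorem~\ref{mean} rests on the following proposition on ratios of $L$-functions, which we state separately as it may have other uses. Let
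$$\Delta(m,n):=\sumf_\chi\chi(m)\overline\chi(n),\qquad S(a,b):=\sum_{m,n\geq1}\frac{a_mb_n}{\sqrt{mn}}\,\eta\Big(\frac mn\Big)\Delta(m,n),$$
and let $\mathcal D:=\mathfrak a\tilde W(1)Q$, where $\mathfrak a:=\prod_p(1-p^{-2}-p^{-3})$ and $\tilde W$ is the Mellin transform of $W$.

\begin{prop}\label{ratios}
Assume GRH. Let $V$ be smooth and of compact support in $(-\infty,2)$, and let $\hat V(v):=\int_\R V(u)e^{uv}du$. Let $\alpha_1,\alpha_1',\beta,\beta'\ll\LL^{1/100}$ have real part $1$, and let $|\alpha_2|\leq\frac12$ and $\alpha_2'=0$. Define
$$A(s)=\sum_m\frac{a_m}{m^s}:=\prod_{i=1}^2\frac{\zeta(s+\alpha_i/\LL)}{\zeta(s+\alpha'_i/\LL)},\qquad B(s)=\sum_n\frac{b_n}{n^s}:=\frac{\zeta(s+\beta/\LL)}{\zeta(s+\beta'/\LL)},$$
and $b^V_n:=b_nV(\frac{\log n}{\LL})$. Then
$$S(a,b^V)=\frac{\eta(1)\mathcal D}{2\pi i}\int_{(0)}\hat V(v)K(\beta+v,\beta'+v)\,dv+O(Q\LL^{-1/2}),$$
where, with $(i,j)$ running over $(1,2)$ and $(2,1)$,
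\begin{align*}
K(\beta,\beta'):={}&\prod_{i=1}^2\frac{(\alpha_i+\beta')(\alpha_i'+\beta)}{(\alpha_i+\beta)(\alpha_i'+\beta')}\\
&-\sum_{(i,j)}e^{-\alpha_i-\beta}\,\frac{(\alpha_i'-\alpha_i)(\beta'-\beta)}{(\alpha_i+\beta)(\alpha_i'+\beta')}\cdot\frac{(\alpha_j'-\alpha_i)(\alpha_j+\beta')}{(\alpha_j-\alpha_i)(\alpha_j'+\beta')}.
\end{align*}
\end{prop}

These are the terms predicted by the ratios conjecture~\cite{CFZ}. The proof follows the method of~\cite{CIS}, in the form given to it in~\cite{CLLR}. Similar off-diagonal terms were found by Chandee and Lee~\cite{CL} for sums over primes, and by Baluyot and Turnage-Butterbaugh~\cite{BT} for divisor functions.

\medskip

In Section~\ref{smean} we derive Theorem~\ref{mean} from Proposition~\ref{ratios}. Section~\ref{smult} contains the inequality at multiple zeros and the proof of Theorem~\ref{main}, and Section~\ref{sratios} the proof of Proposition~\ref{ratios}. Some elementary integrals are collected in the Appendix. We assume GRH from now on.

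\section{The mean square over the zeros}\label{smean}

In this section we prove Theorem~\ref{mean}. Write $R_F(s,\chi)=\sum_nr_n\chi(n)n^{-s}$. We apply the explicit formula (see~\cite[Theorem 5.12]{IK}) to the function $h(t)|R_F(\frac12+it,\chi)|^2$, whose Fourier transform is smooth and of compact support. Since $\frac1{2\pi}\int_\R h(t)x^{-it}dt=\eta(x)$, we obtain
\begin{equation}\label{expl}
\sumf_\chi\sum_\rho h(\gamma)|R_F(\rho,\chi)|^2=\LL\, S(r,r)-2\Re S(\Lambda*r,r)+O(S_1(r,r)),
\end{equation}
where $S_1$ is defined as $S$ but with $(1+t^2)h(t)$ in place of $h(t)$. This is a weight of the same type as $h$, so the evaluation of $S(r,r)$ below also gives $S_1(r,r)\ll Q$. In the same way, the denominator in the definition of $\langle\,\cdot\,\rangle$ is asymptotic to $\eta(1)\mathcal D\LL$.

We extend $F$ to a smooth function on $\R^2$ with compact support in $a+b<2$, and write
$$F(a,b)=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}\hat F(\alpha,\alpha')e^{-\alpha'a-\alpha b}\,d\alpha\,d\alpha',$$
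with $\hat F$ of rapid decay. This expresses $r_n$ as an integral of the coefficients of $\zeta(s+\alpha/\LL)/\zeta(s+\alpha'/\LL)$. We use this expression in both arguments of $S$, with variables $(\alpha,\alpha')$ and $(\beta,\beta')$. In the second argument we first insert a factor $V(\frac{\log n}{\LL})$, where $V(a+b)=1$ on the support of $F$.

By the large sieve $S(a,b^V)\ll Q\LL^{O(1)}$ uniformly in the imaginary parts of the shifts, so we may assume that the shifts are $\ll\LL^{1/100}$. We now apply Proposition~\ref{ratios} with $(\alpha_1,\alpha_1')=(\alpha,\alpha')$. Taking $\alpha_2=0$ gives $S(r,r)$. Differentiating at $\alpha_2=0$, by Cauchy's formula on $|\alpha_2|=\frac12$, gives $-\LL^{-1}S(\Lambda*r,r)$. The integral over $v$ replaces $F(a,b)$ by $F(a,b)V(a+b)=F(a,b)$, and so it can be dropped.

Let $\Pi:=(\alpha-\alpha')(\beta-\beta')$ and $I(x):=\int_0^1e^{-xb}db$. The value and the derivative of $K$ at $\alpha_2=0$ are
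$$K_0=1+\frac{\Pi\, I(\alpha+\beta)}{\alpha'+\beta'}$$
and
\begin{align*}
K_1&=\frac{(\beta-\beta')(\alpha+\beta')}{\beta'(\alpha'+\beta')}\bigg(\frac{\alpha'+\beta}{\beta(\alpha+\beta)}-\frac{(\alpha-\alpha')e^{-\alpha-\beta}}{\alpha(\alpha+\beta)}-\frac{\alpha'e^{-\beta}}{\alpha\beta}\bigg)\\
&=\frac{\beta-\beta'}{\beta'}I(\beta)+\frac{\Pi}{\alpha'+\beta'}\bigg(\frac{I(\alpha+\beta)}{\beta'}-\iint_{0<b<b'<1}e^{-\alpha b-\beta b'}\,db\,db'\bigg).
\end{align*}
Let $K_1'$ be obtained from $K_1$ by exchanging $(\alpha,\alpha')$ with $(\beta,\beta')$. As $F$ is real, the integrals of $K_1$ and $K_1'$ against $\hat F(\alpha,\alpha')\hat F(\beta,\beta')$ are real and equal. Thus, by~\eqref{expl}, $\langle|R_F|^2\rangle$ tends to the corresponding integral of
\begin{align*}
K_0+K_1+K_1'={}&\frac{\Pi}{\alpha'+\beta'}\big(I(\alpha+\beta)-I(\alpha)I(\beta)\big)\\
&+\int_0^1\Big(1+\frac{\alpha-\alpha'}{\alpha'}e^{-\alpha b}\Big)\Big(1+\frac{\beta-\beta'}{\beta'}e^{-\beta b}\Big)\,db.
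\end{align*}
This is the bilinear form attached to $\NN$, evaluated at $e^{-\alpha'a-\alpha b}$ and $e^{-\beta'a-\beta b}$. Theorem~\ref{mean} follows by Fubini's theorem.

\section{Multiple zeros}\label{smult}

\subsection{The test functions}
Let $\eps>0$ be small and let $\varrho$ be a smooth probability density supported in $[2-2\eps,2-\eps]$. For $j=1,2$ let $P_j(a):=\max(1-a,0)^j/j!$ and define the mollifiers
$$M_j(s,\chi):=\sum_k\frac{\mu(k)\chi(k)}{k^s}P_{j,\eps}\Big(\frac{\log k}{\LL}\Big),\qquad P_{j,\eps}(a):=\int P_j(a+2-\sigma)\varrho(\sigma)\,d\sigma ,$$
which have length at most $Q^{1-\eps}$. At a zero $\rho$ of $L(s,\chi)$ we expand
$$e^{r/2}L(\rho+r/\LL,\chi)=\sum_{j\geq1}c_jr^j$$
and put
$$X_j:=c_1M_j(\rho,\chi)\quad(j=1,2),\qquad Z_j:=c_jM_1(\rho,\chi)\quad(j=2,3,4).$$
We also need the sums over primes
$$Y_\sigma:=\frac12-\sigma-\frac1\LL\sum_{n\leq Q^\sigma}\frac{\Lambda(n)\chi(n)}{n^\rho}\Big(1-\frac{\log n}{\sigma\LL}\Big),\qquad Y:=\int Y_\sigma\,\varrho(\sigma)\,d\sigma .$$

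Each of $1,X_j,Z_j,Y$ is, up to a negligible error, of the form $R_F(\rho,\chi)$ with $F$ admissible. For $1$ and $Y$ this is exact, since $\sum_{km=n}\mu(k)=\mathbf 1_{n=1}$ and $\sum_{km=n}\mu(k)\log m=\Lambda(n)$. For the others, let $\vartheta$ be smooth, with $\vartheta(b)=1$ for $b\leq1+\frac\eps4$ and $\vartheta(b)=0$ for $b\geq1+\frac\eps2$. If $|\gamma|\leq Q^{\eps/8}$, then Poisson summation gives
$$c_j=\frac1{j!}\sum_m\frac{\chi(m)}{m^\rho}\Big(\frac12-\frac{\log m}{\LL}\Big)^j\vartheta\Big(\frac{\log m}\LL\Big)+O(Q^{-10}),$$
and the higher zeros can be ignored because of the decay of $h$.

Write $y:=\frac12-b$. As $\eps\to0$, the pairs $(F_1,F_2)$ of these admissible functions converge in $L^2$ to the pairs of
\begin{equation}\label{limits}
\begin{gathered}
1\quad\text{(for $1$)},\qquad yP_j(a)\quad\text{(for $X_j$)},\qquad y^jP_1(a)/j!\quad\text{(for $Z_j$)},\\
-\tfrac32-b\max\big(1-\tfrac{a+b}2,0\big)\quad\text{(for $Y$)}.
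\end{gathered}
\end{equation}
Hence, for any real linear combination $U$ of $1,X_j,Z_j,Y$, the limit
$$\|U\|^2:=\lim_{\eps\to0}\lim_{Q\to\infty}\langle|U|^2\rangle$$
exists by Theorem~\ref{mean} and can be computed from~\eqref{pair} and~\eqref{limits}. We shall work with the combinations
\begin{equation}\label{basis}
\begin{gathered}
U_0:=1-\tfrac32(X_1-X_2),\qquad U_1:=\tfrac12-Z_2-X_2,\qquad U_2:=Y+\tfrac7{24}-\tfrac14U_1+\tfrac58X_1,\\
U_3:=Z_3-\tfrac1{60}-\tfrac12U_1-\tfrac1{40}X_1,\qquad U_4:=Z_4-\tfrac1{80}+\tfrac1{56}U_1+\tfrac1{40}X_2 ,
\end{gathered}
\end{equation}
which are almost orthogonal. Indeed, we show in the Appendix that for real $x_i$
\begin{equation}\label{gram}
\Big\|\sum_{i=0}^4x_iU_i\Big\|^2=\frac{x_0^2}8+\frac{x_1^2}{360}+\frac{x_2^2}{90}+\frac{41\,x_3^2}{302400}+\frac{149\,x_4^2}{25401600}-\frac{x_3x_4}{50400}.
\end{equation}

\subsection{An inequality of Laguerre type}
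We denote by $\mathcal E$ any function of $(\rho,\chi)$, not necessarily the same at each occurrence, such that $\lim_{\eps\to0}\limsup_{Q\to\infty}\langle|\mathcal E|\rangle=0$.

\begin{lemma}\label{lag}
Let $\tau\in\R$ be fixed. At every multiple zero we have $X_1=X_2=0$, $\Re(\overline{Z_2}Z_3)=\mathcal E$, and
\begin{equation}\label{lagineq}
J_\tau:=\Re\big((1-2\tau\overline{Z_2})Y\big)-2\tau\Re Z_3+\tau^2\big(|Z_3|^2+2\Re(\overline{Z_2}Z_4)\big)\geq\mathcal E .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $c_1=0$. We remove two copies of $\rho$ from the non-trivial zeros of $L(s,\chi)$ and write the remaining ones as $\rho+r_j/\LL$. By GRH every $r_j$ is purely imaginary. Let
$$f(r):=r^{-2}e^{r/2}L(\rho+r/\LL,\chi)=c_2+c_3r+c_4r^2+\cdots,\qquad g(r):=\frac{e^{\sigma r}-1}{\sigma r},$$
and $\iota:=\log(2+|\gamma|)/\LL$. For imaginary $r$ with $|r|\leq1$ and $f(r)\neq0$, the functional equation and the Hadamard product give
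\begin{equation}\label{had}
\Re\frac{f'}f(r)=O(\iota),\qquad\Big(\frac{f'}f\Big)'(r)=\sum_j\frac1{|r_j-r|^2}+O(\iota).
\end{equation}

Next we use a variant of Selberg's formula for $L'/L$ (cf.~\cite[Lemma 1]{Sou}). Moving to the left the line of integration in $\int_{(1)}\frac{L'}L(s+u,\chi)x^uu^{-2}du$ one finds
\begin{equation}\label{selb}
-\sum_{n\leq x}\frac{\Lambda(n)\chi(n)}{n^s}\Big(1-\frac{\log n}{\log x}\Big)=\frac{L'}L(s,\chi)+\sum_{\rho'}\frac{x^{\rho'-s}-1}{(\rho'-s)^2\log x},
\end{equation}
where $\rho'$ runs over all the zeros, including the trivial ones. We take $x=Q^\sigma$ and $s=\rho+r/\LL$, divide by $\LL$, and let $r\to0$ along the imaginary axis. The trivial zeros contribute $O(\iota)$. The two copies of $\rho$ contribute $-\frac2r+\sigma+O(|r|)$, while $\frac1\LL\frac{L'}L(s,\chi)=\frac{f'}f(r)+\frac2r-\frac12$. Since $\Re(g(u)/u)=\frac\sigma2|g(u)|^2$ for imaginary $u\ne0$, taking real parts we obtain
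\begin{equation}\label{density}
\sum_j|g(r_j)|^2=\frac2\sigma\Re Y_\sigma+O(\iota).
\end{equation}

Suppose first that $\rho$ is a double zero, so that no $r_j$ vanishes, and let $\kappa:=c_3/c_2=\frac{f'}f(0)$. Then~\eqref{selb} also gives
\begin{equation}\label{cross}
\sum_j\frac{g(r_j)}{r_j}=Y_\sigma-\kappa+O(\iota).
\end{equation}
We have $Z_3=\kappa Z_2$ and $\Re\kappa=O(\iota)$. Hence
\begin{equation}\label{real}
\Re(\overline{Z_2}Z_3)=O(\iota|Z_2|^2),\qquad\Re(\overline{Z_2}\kappa)=-\Re Z_3+O(\iota|Z_2|).
\end{equation}
Moreover $(f'/f)'(0)=2c_4/c_2-\kappa^2$, so that by~\eqref{had}
\begin{equation}\label{lagform}
|Z_2|^2\sum_j\frac1{|r_j|^2}\leq|Z_3|^2+2\Re(\overline{Z_2}Z_4)+O(\iota|Z_2|^2).
\end{equation}
Now, as $\overline{r_j}=-r_j$, we have
$$0\leq\sum_j\Big|g(r_j)+\frac{\tau Z_2}{r_j}\Big|^2=\sum_j|g(r_j)|^2-2\tau\Re\Big(\overline{Z_2}\sum_j\frac{g(r_j)}{r_j}\Big)+\tau^2|Z_2|^2\sum_j\frac1{|r_j|^2}.$$
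Inserting~\eqref{density}--\eqref{lagform} we deduce
\begin{equation}\label{lagsigma}
\frac2\sigma\Re Y_\sigma-2\tau\Re(\overline{Z_2}Y_\sigma)-2\tau\Re Z_3+\tau^2\big(|Z_3|^2+2\Re(\overline{Z_2}Z_4)\big)\geq-O\big(\iota(1+|Z_2|^2)\big).
\end{equation}

If $\rho$ has multiplicity at least $3$, then $Z_2=0$ and one of the $r_j$ is $0$. By~\eqref{density} the left-hand side of~\eqref{lagsigma} is then at least $|1-\tau Z_3|^2-O(\iota)$. Thus~\eqref{lagsigma} and the first estimate in~\eqref{real} hold in this case as well.

Finally, we integrate~\eqref{lagsigma} against $\varrho(\sigma)$. Theorem~\ref{mean}, applied with the weight $(1+t^2)h(t)$, shows that $\iota(1+|Z_2|^2)=\mathcal E$. Also, $\int(\frac2\sigma-1)Y_\sigma\varrho(\sigma)\,d\sigma=R_F(\rho,\chi)$ for an admissible $F$ with $\NN(F)\ll\eps^2$, so this is $\mathcal E$ too. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
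By Lemma~\ref{lag}, at a multiple zero we have
\begin{equation}\label{T}
T:=1+\tfrac{21}5J_{1/5}+\tfrac65\Re(\overline{Z_2}Z_3)\geq1+\mathcal E .
\end{equation}
Since $X_1=X_2=0$, at such a zero~\eqref{basis} reads $U_0=1$ and
$$Z_2=\tfrac12-U_1,\quad Y=-\tfrac7{24}+\tfrac14U_1+U_2,\quad Z_3=\tfrac1{60}+\tfrac12U_1+U_3,\quad Z_4=\tfrac1{80}-\tfrac1{56}U_1+U_4 .$$
Writing $U\cdot U':=\Re(\overline UU')$, we thus have $1-\frac25Z_2=\frac45(U_0+\frac12U_1)$ and
\begin{align*}
|Z_3|^2+2Z_2\cdot Z_4&=U_0\cdot\big(\tfrac{23}{1800}U_0-\tfrac{11}{420}U_1+\tfrac1{30}U_3+U_4\big)+U_1\cdot\big(\tfrac27U_1+U_3-2U_4\big)+|U_3|^2,\\
Z_2\cdot Z_3&=U_0\cdot\big(\tfrac1{120}U_0+\tfrac7{30}U_1+\tfrac12U_3\big)-U_1\cdot\big(\tfrac12U_1+U_3\big).
\end{align*}
It follows that
\begin{align*}
T\leq{}&3.36\,(U_0+\tfrac12U_1)\cdot Y+U_0\cdot(0.9842\,U_0-0.5644\,U_1-1.0744\,U_3+0.168\,U_4)\\
&-U_1\cdot(0.552\,U_1+1.032\,U_3+0.336\,U_4)+0.168\,|U_3|^2 .
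\end{align*}
Here all the decimals are exact, except that $0.98414\ldots$ has been rounded up to $0.9842$. The right-hand side equals
$$(U_0+\tfrac12U_1)\cdot U'+U_1\cdot U''+0.168\,|U_3|^2,$$
where
\begin{align*}
U'&:=0.0042\,U_0-0.2165\,U_1+3.36\,U_2-1.0744\,U_3+0.168\,U_4,\\
U''&:=-0.02375\,U_1-0.4948\,U_3-0.42\,U_4 .
\end{align*}
As $u\cdot v\leq\frac14|u+v|^2$ for any complex $u,v$, we conclude that at every multiple zero $T\leq\Phi$, with
\begin{align*}
\Phi:={}&\tfrac14\,|1.0042\,U_0+0.2835\,U_1+3.36\,U_2-1.0744\,U_3+0.168\,U_4|^2\\
&+\tfrac1{40}\,|0.7625\,U_1-4.948\,U_3-4.2\,U_4|^2+0.168\,|U_3|^2 .
\end{align*}
The function $\Phi$ is defined and non-negative at all the zeros. Therefore, by~\eqref{T} and~\eqref{gram},
$$\limsup_{Q\to\infty}\big(1-\langle\mathbf 1_{\mathrm{simple}}\rangle\big)\leq\lim_{\eps\to0}\lim_{Q\to\infty}\langle\Phi\rangle<\frac{0.25188}4+\frac{0.00463}{40}+0.000023<0.0632,$$
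and Theorem~\ref{main} is proven.

\section{The average of the ratios}\label{sratios}

In this section we prove Proposition~\ref{ratios}. Here $\eps$ denotes an arbitrarily small positive number. By the support of $V$ and $\eta$ we have $m\asymp n\leq N:=Q^{2-\varpi}$ for some fixed $\varpi\in(0,1)$, and we let $C:=Q^{\varpi/2}$. We shall use the function
$$\mathcal C(s):=\prod_{i=1}^2\frac{\zeta(s+\frac{\alpha_i+\beta}\LL)\,\zeta(s+\frac{\alpha_i'+\beta'}\LL)}{\zeta(s+\frac{\alpha_i+\beta'}\LL)\,\zeta(s+\frac{\alpha_i'+\beta}\LL)},$$
whose $p$-th Dirichlet coefficient is $a_pb_p$.

\subsection{The diagonal terms}
A standard computation (see~\cite[Lemma 1]{CLLR} for $n=1$) gives
$$\Delta(n,n)=\mathcal D\prod_{p|n}\frac{1-p^{-1}}{1-p^{-2}-p^{-3}}+O(Q^{1/2+\eps}).$$
By Mellin inversion, the terms $m=n$ then contribute
$$\frac{\eta(1)\mathcal D}{2\pi i}\int_{(0)}\hat V(v)\,\mathcal C\Big(1+\frac v\LL\Big)\mathcal P_0\,dv+O(Q^{1/2+2\eps}),$$
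where $\mathcal P_0$ is an absolutely convergent Euler product, equal to $1$ when all the shifts vanish. We can truncate the integral at $|v|\leq\LL^{1/100}$. In this range $\mathcal P_0=1+O(\LL^{-0.99})$, and each factor $\zeta(1+x/\LL)$ equals $\frac\LL x(1+O(\LL^{-0.99}))$. This gives the first term of $K$.

\subsection{The non-principal characters}
Now let $m\neq n$. By orthogonality,
$$\Delta(m,n)=\sum_{(c,mn)=1}\mu(c)\sum_{\substack{d|m-n\\(d,mn)=1}}\frac{\varphi(d)}{\varphi(cd)}W\Big(\frac{cd}Q\Big).$$
We detect the divisibility conditions by characters. Let $\psi$ be a non-principal character, and suppose that its modulus and the integers $c,g$ are at most $Q^{O(1)}$. The series $\sum_{(m,c)=1}a_{gm}\psi(m)m^{-s}$ is a ratio of $L$-functions times a finite Euler product. By GRH it is holomorphic and $\ll(Q|s|)^\eps$ for $\Re s\geq\frac12+\eps$, and the same is true for $b$. By a dyadic decomposition and Mellin inversion in $n$ and $m/n$ we deduce
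\begin{equation}\label{grh}
\sum_{\substack{g|(m,n)\\(mn,c)=1}}\frac{a_mb^V_n}{\sqrt{mn}}\,\psi\Big(\frac mg\Big)\overline\psi\Big(\frac ng\Big)\eta\Big(\frac mn\Big)\Omega(m,n)\ll\frac{Q^{\eps}}g,
\end{equation}
both for $\Omega=1$ and for $\Omega(m,n)=W(|m-n|/H)$ with $H\geq1$. In the latter case the Mellin transform in $m/n$ has bounded $L^1$-norm, as the weight is a bump function on intervals of length about $H/n$.

For $c>C$ we expand the condition $d|m-n$ in characters modulo $d\leq2Q/c$. By~\eqref{grh}, and estimating trivially the terms $m=n$, the non-principal characters contribute $O(Q^{1+\eps}/C)$. Since $\sum_{c|q}\mu(c)=0$ for $q>1$, the contribution of the principal characters to $\Delta(m,n)$ is
\begin{equation}\label{large}
-\sum_{\substack{c\leq C\\(c,mn)=1}}\mu(c)\sum_{(d,mn)=1}\frac{W(cd/Q)}{\varphi(cd)} .
\end{equation}

For $c\leq C$ we pass to the complementary divisor. If $d|m-n$, then
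$$\mathbf 1_{(d,mn)=1}\frac{\varphi(d)}{\varphi(cd)}=\frac1{\varphi(c)}\sum_{k|d}\lambda(k),$$
where $\lambda(ef):=\mu(e)\mu(f)/e$ for $e|c$ and $f|(m,n)$, and $\lambda(k):=0$ for all other $k$. The sum over $d$ is therefore
$$\frac1{\varphi(c)}\sum_{k\ell|m-n}\lambda(k)W\Big(\frac{c|m-n|}{\ell Q}\Big).$$
Let $\pi(r)$ be the proportion of the units $u$ modulo $r$ for which $mu\equiv n\pmod r$. For $k=ef$, splitting according to $g=(m/f,e\ell)$ we have
$$\mathbf 1_{k\ell|m-n}=\pi(k\ell)+\sum_{\substack{g|e\ell\\fg|(m,n)}}\frac1{\varphi(e\ell/g)}\sum_{\substack{\psi\bmod e\ell/g\\ \psi\neq\psi_0}}\psi\Big(\frac m{fg}\Big)\overline\psi\Big(\frac n{fg}\Big).$$
As $\ell\ll cN/Q$, by~\eqref{grh} the non-principal characters contribute $O(CNQ^{-1+\eps})$. The remaining part of $\Delta(m,n)$ is
\begin{equation}\label{small}
\sum_{\substack{c\leq C\\(c,mn)=1}}\frac{\mu(c)}{\varphi(c)}\frac1{2\pi i}\int_{(-1/2)}\tilde W(w)\Big(\frac Q{c|m-n|}\Big)^w\zeta(1-w)E_c(w)\,dw,
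\end{equation}
where $\zeta(1-w)E_c(w):=\sum_{k,\ell}\lambda(k)\pi(k\ell)\ell^w$.

\subsection{The principal characters}
By Mellin inversion, \eqref{large} equals
$$-\sum_{\substack{c\leq C\\(c,mn)=1}}\frac{\mu(c)}{\varphi(c)}\frac1{2\pi i}\int_{(1/2)}\tilde W(w)\Big(\frac Qc\Big)^w\zeta(1+w)E^*_c(w)\,dw,$$
where $\zeta(1+w)E_c^*(w):=\sum_{k,\ell}\lambda(k)\pi(k\ell)(k\ell)^{-w}$. Both $E_c$ and $E_c^*$ are Euler products which converge absolutely for $|\Re w|<1$, and at $w=0$ they agree factor by factor. We move the last integral to $\Re w=-1+\eps$ and the one in~\eqref{small} to $\Re w=1-\eps$. The residues at $w=0$ cancel, and the integral on $\Re w=-1+\eps$ contributes $O(CNQ^{-1+O(\eps)})$ to $S(a,b^V)$.

For $\eps\leq\Re w\leq1-\eps$ we have $E_c(w)\ll(m,n)^{\Re w}(cmn)^{\eps/2}$. Since
$$\sum_{\substack{m\asymp n\leq N\\m\neq n}}\frac1{\sqrt{mn}}\Big(\frac{(m,n)}{|m-n|}\Big)^{1-\eps}\ll Q^{O(\eps)},$$
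on the line $\Re w=1-\eps$ we can remove the condition $c\leq C$ at a cost of $O(Q^{1+O(\eps)}/C)$. We then move the line back to $\Re w=\eps$. Up to an error $O(Q^{1-\varpi/2+O(\eps)})$, the off-diagonal terms have been reduced to
\begin{equation}\label{off}
\frac1{2\pi i}\int_{(\eps)}\tilde W(w)Q^w\zeta(1-w)\sum_{m\neq n}\frac{a_mb_n^V}{\sqrt{mn}}\,\eta\Big(\frac mn\Big)\frac{E(w;m,n)}{|m-n|^w}\,dw,
\end{equation}
where $E(w;m,n):=\sum_{(c,mn)=1}\frac{\mu(c)}{\varphi(c)c^w}E_c(w)$. This is an Euler product. If $p^i\|m$, $p^j\|n$ and $x:=p^{w-1}$, then its factor at $p$ is
\begin{equation}\label{local}
\begin{cases}
1+\frac x{p-1}-\frac{p^{-w}}{p-1}\big(1+\frac x{p-1}-\frac1{p(p-1)}\big)&\text{if }i=j=0,\\
p^{w\min(i,j)}(1-x)&\text{if }i\neq j,\\
p^{wi}\big(1+\frac{x-1}{p-1}\big)&\text{if }i=j\geq1 .
\end{cases}
\end{equation}

Let $\mathcal Z(s_1,s_2,w):=\sum_{m,n}a_mb_nE(w;m,n)m^{-s_1}n^{-s_2}$. By~\eqref{local}, its Euler factor at $p$ begins with
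$$1+p^{w-2}+(1-p^{w-1})\big(a_pp^{-s_1}+b_pp^{-s_2}\big)+a_pb_pp^{w-s_1-s_2}.$$
We draw two consequences. First, $\mathcal Z$ is $A(s_1)B(s_2)$ times a bounded holomorphic function when $\Re w=\eps$, $\Re s_1,\Re s_2\geq\frac12+\eps$ and $\Re(s_1+s_2)\geq\frac32$. Secondly, for $s_1,s_2$ close to $1$ and $\eps\leq\Re w\leq1+\eps$ we have
\begin{equation}\label{fact}
\mathcal Z(s_1,s_2,w)=\zeta(2-w)\,\frac{A(s_1)B(s_2)\,\mathcal C(s_1+s_2-w)}{A(s_1+1-w)B(s_2+1-w)}\,\mathcal P,
\end{equation}
where $\mathcal P$ is an absolutely convergent Euler product, holomorphic and bounded in all the variables. When the shifts vanish and $s_1=s_2=w=1$, the first line of~\eqref{local} gives $\mathcal P=\mathfrak a$.

We now evaluate the sum over $m,n$ in~\eqref{off}. Let $\nu$ be smooth, with $\nu=0$ near $0$ and $\nu=1$ outside $[-1,1]$. For large $Q$, the condition $m\neq n$ can be replaced by the factor $\nu(Q^3(m/n-1))$. The sum then equals
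$$\frac{\LL}{(2\pi i)^2}\int_{(1+\eps)}\int_{(1+\eps)}\mathcal H_Q(w,s_1)\,\hat V\big(\LL(s_1+s_2-1-w)\big)\,\mathcal Z(s_1,s_2,w)\,ds_1\,ds_2,$$
where
$$\mathcal H_Q(w,s):=\int_0^\infty\frac{\eta(u)\,\nu(Q^3(u-1))}{|1-u|^w}u^{s-3/2}\,du\ll\frac{Q^{3\eps}(1+|w|)^2}{|s|(1+|s|/Q^3)},$$
by integration by parts. We move the integral over $s_1$ to $\Re s_1=\frac12+\eps$, crossing the poles at $s_1=1-\alpha_i/\LL$. In the residues we move the integral over $s_2$ to $\Re s_2=\frac12+\eps$, crossing the pole at $s_2=1-\beta/\LL$. The integrals on the new lines contribute $O(N^{1/2}Q^{O(\eps)})$. In the double residues we can replace $\mathcal H_Q$, at a negligible cost, by the same integral $\mathcal H$ without the factor $\nu$.

In the term coming from $s_1=1-\alpha_i/\LL$ we put $1-w=(v+\alpha_i+\beta)/\LL$ and move the integral to $\Re v=0$. By~\eqref{fact} no pole is crossed. As before, we can truncate at $|v|\leq\LL^{1/100}$. In this range we have, up to factors $1+O(\LL^{-0.99})$,
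$$\tilde W(w)Q^w\mathcal P\sim\mathcal De^{-v-\alpha_i-\beta},\qquad\zeta(1-w)\zeta(2-w)\,\mathcal H\Big(w,1-\frac{\alpha_i}\LL\Big)\sim-\frac{\eta(1)\LL^2}{(v+\alpha_i+\beta)^2},$$
because $\zeta(0)=-\frac12$ and $\mathcal H=\frac{2\eta(1)}{1-w}+O(1)$. In the same sense, with $\{i,j\}=\{1,2\}$,
$$\operatorname*{Res}_{s=1-\alpha_i/\LL}A(s)\cdot\operatorname*{Res}_{s=1-\beta/\LL}B(s)\sim\frac{(\alpha_i'-\alpha_i)(\beta'-\beta)}{\LL^2}\cdot\frac{\alpha_j'-\alpha_i}{\alpha_j-\alpha_i}$$
and
$$\frac{\mathcal C(1+v/\LL)}{A(1+\frac{v+\beta}\LL)B(1+\frac{v+\alpha_i}\LL)}\sim\frac{(v+\alpha_i+\beta)(v+\alpha_j+\beta')}{(v+\alpha_i'+\beta')(v+\alpha_j'+\beta')}.$$
The product of these four expressions is $\eta(1)\mathcal D$ times the term of $K(\beta+v,\beta'+v)$ indexed by $(i,j)$. This completes the proof of Proposition~\ref{ratios}.

\appendix
\section{}

Here we verify~\eqref{gram}. Recall that $y=\frac12-b$. The polynomials
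$$1,\qquad y,\qquad y_2:=y^2-\tfrac1{12},\qquad y_3:=y^3-\tfrac3{20}y,\qquad y_4:=y^4-\tfrac3{14}y_2-\tfrac1{80}$$
are orthogonal on $0\leq b\leq1$, with squared norms $1$, $\frac1{12}$, $\frac1{180}$, $\frac1{2800}$ and $\frac1{44100}$. Inserting~\eqref{limits} in~\eqref{pair}, and then using~\eqref{basis}, we obtain the following table.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
&F_1(a,b)\ \text{ for }0\leq a\leq1&F_2(b)\\ \hline
1&0&1\\
X_1&-y&1-y\\
X_2&-(1-a)y&\frac5{12}-\frac y2\\
Y&\frac y2&-\frac{11}{12}+\frac{3y}4+\frac{y_2}4\\
Z_2&(1-a)y-\frac{y_2}2&\frac1{12}+\frac y2-\frac{y_2}2\\
Z_3&-\frac y{40}+(1-a)\frac{y_2}2-\frac{y_3}6&\frac1{24}-\frac y{40}+\frac{y_2}4-\frac{y_3}6\\
Z_4&(1-a)(\frac y{40}+\frac{y_3}6)-\frac{y_2}{112}-\frac{y_4}{24}&\frac1{480}+\frac y{80}-\frac{y_2}{112}+\frac{y_3}{12}-\frac{y_4}{24}\\ \hline
U_0&\frac32ay&\frac18+\frac{3y}4\\
U_1&\frac{y_2}2&\frac{y_2}2\\
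U_2&-\frac18(y+y_2)&\frac18(y+y_2)\\
U_3&(\frac12-a)\frac{y_2}2-\frac{y_3}6&-\frac{y_3}6\\
U_4&(1-a)\frac{y_3}6-\frac{y_4}{24}&\frac{y_3}{12}-\frac{y_4}{24}
\end{array}
$$
For $a>1$ the function $F_1$ vanishes, except in the cases of $Y$ and $U_2$. For these $F^*=\frac12\max(2-a-b,0)$, and with $s=2-a$ the range $a>1$ contributes
$$\frac14\int_0^1\Big(\frac{s^3}3-\frac{s^4}4\Big)\,ds=\frac1{120}$$
to $\NN$. We now read from the table that
\begin{gather*}
\|U_0\|^2=\tfrac1{16}+\tfrac1{64}+\tfrac3{64}=\tfrac18,\qquad\|U_1\|^2=\tfrac1{360},\qquad\|U_2\|^2=\tfrac1{360}+\tfrac1{120}=\tfrac1{90},\\
\|U_3\|^2=\tfrac1{8640}+\tfrac1{50400}=\tfrac{41}{302400},\qquad\|U_4\|^2=\tfrac1{172800}+\tfrac1{12700800}=\tfrac{149}{25401600}.
\end{gather*}
The inner product of $U_3$ and $U_4$ is $-\frac1{100800}$, and all the other inner products between distinct $U_i$ vanish. This proves~\eqref{gram}.

\end{document}
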